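\documentclass[final,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,bm,cite}
\allowdisplaybreaks[1]

\newcommand{\eps}{\varepsilon}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rvC}{\mathsf{C}}
\newcommand{\rvV}{\mathsf{V}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bgam}{\bm{\gamma}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\rnd}[1]{\lfloor #1\rceil}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Short Proofs for Gaussian Channels with Feedback under Expected Power Constraints}
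\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Truong, Fong and Tan found the $\eps$-capacity of the additive white Gaussian noise (AWGN) channel with feedback under an expected power constraint. They placed the second-order term between a negative multiple of any nested logarithm of the blocklength $n$ and a multiple of $\sqrt{n\ln n}$. We give a short, self-contained proof of their theorem. For the converse, we average the information density over the event of correct decoding, using only the Jensen and Cauchy--Schwarz inequalities. For the direct part, we track one mean squared error through the code of Gallager and Nakibo\u{g}lu. The remainders improve to $-O(\ln^*n)$ and $+O(\sqrt n)$, where $\ln^*$ is the iterated logarithm. We then obtain the companion theorem for the multiple access channel (MAC), with the same remainders. Its converse reduces to the single-user one, and its direct part needs no rate splitting.
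\end{abstract}

\section{Introduction}
Feedback leaves the capacity $\rvC(P):=\frac12\ln(1+P)$ of the AWGN channel unchanged, but it permits simple and very reliable codes when power is constrained only in expectation~\cite{SK66,GalN}. Such a constraint also lets the transmitter profit from a tolerated error probability $\eps$: it can stay silent with probability about $\eps$ and otherwise use the larger power
\begin{equation}
Q:=\frac{P}{1-\eps}.\label{eqn:Q}
\end{equation}
Truong, Fong and Tan~\cite[Theorem~1]{TFT} proved that this strategy is optimal to first order. Let $M^*_{\mathrm{fb}}(n,P,\eps)$ be the largest size of a length-$n$ feedback code with expected power at most $P$ and average error probability at most $\eps\in(0,1)$. Their theorem states that, for every positive integer $L$,
\begin{align}
\ln M^*_{\mathrm{fb}}(n,P,\eps)&\ge n\rvC(Q)-2^{L-2}\ln_{(L)}(n)+O(1),\label{eqn:old_lower}\\
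\ln M^*_{\mathrm{fb}}(n,P,\eps)&\le n\rvC(Q)+\sqrt{\rvV(Q)\,n\ln n}+O(\sqrt n).\label{eqn:old_upper}
\end{align}
Here $\ln_{(L)}$ is the logarithm applied $L$ times, and
\begin{equation}
\rvV(x):=\frac{x(x+2)}{2(x+1)^2}
\end{equation}
is the Gaussian dispersion. They also showed~\cite[Theorem~4]{TFT} that the $\eps$-capacity region of the two-user AWGN-MAC with feedback is Ozarow's region~\cite{Ozarow} with both powers divided by $1-\eps$.

This paper makes two contributions. The main one is a simpler proof of \eqref{eqn:old_lower} and \eqref{eqn:old_upper}, contained entirely in Section~\ref{sec:awgn}. The other is an extension of that proof to the MAC. Neither proof invokes a coding theorem, a converse bound or a limit theorem from the literature.

\subsection{Elaborations on the Main Contributions}
First, consider the single-user channel. The converse in~\cite{TFT} truncates a given code so that it obeys a peak power constraint, applies a hypothesis testing bound for peak-constrained feedback codes~\cite{FT15}, and evaluates that bound by the Berry--Esseen theorem. Truncation raises the bound on the error probability to $1-\Theta(1/\sqrt n)$. The evaluation therefore takes place in the Gaussian tail, which produces the factor $\sqrt{\ln n}$.

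We leave the code as it is and condition on correct decoding. By Jensen's inequality, $\ln M$ is at most the conditional mean of the information density plus a constant. The information density is an affine function of the transmitted energy, plus a zero-mean term of variance $O(n)$. Conditioning on an event of probability at least $1-\eps$ multiplies the mean energy by at most $1/(1-\eps)$, and it moves the mean of the other term by $O(\sqrt n)$. These facts make up the whole converse.

For the direct part we use essentially the code of~\cite{TFT}. There it is analyzed by fitting two interlaced sequences of exponents to an estimate of Ihara~\cite{Ihara12}, separately for each $L$. We replace that estimate by two second-moment calculations, and a single code serves all $L$.

Second, consider the MAC. Each of its three converse bounds is the single-user bound for a fixed linear combination of the two inputs. For the direct part, we give one user a two-dimensional message point. A time-invariant linear recursion then attains every corner point needed to cover the region.

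\subsection{Related Works}
\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{AWGN Channel} & \multicolumn{2}{c|}{AWGN-MAC}\\ \cline{2-5}
 & Achievability & Converse & Achievability & Converse\\ \hline
Truong, Fong and Tan~\cite{TFT} & $-O(\ln_{(L)}(n))$ & $O(\sqrt{n\ln n})$ & $-O(\ln\ln n)$ & $O(n^{2/3})$\\ \hline
Theorems~\ref{thm:main} and~\ref{thm:mac} & $-O(\ln^*n)$ & $O(\sqrt n)$ & $-O(\ln^*n)$ & $O(\sqrt n)$\\ \hline
\end{tabular}
\vspace{2mm}
\caption{Bounds on the second-order term with feedback and expected power constraints.}
\label{tab:compare}
\end{table}

The closest work is~\cite{TFT}, and Table~\ref{tab:compare} compares the results. Three devices used below come from the MAC section of that paper: the use of a silent channel use as a shared coin, the splitting of the information density into an energy term and a zero-mean term of known variance, and the definition \eqref{eqn:rho} of the correlation parameter. There the two terms are controlled by separate tail bounds, which leaves the remainder $O(n^{2/3})$. Fong and Tan~\cite{FTrelay} used a related argument for the Gaussian degraded relay channel and obtained $O(\sqrt n\ln n)$.

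Conditioning on correct decoding is the change of measure of Gu and Effros~\cite{GuEffros}, which Tyagi and Watanabe~\cite{TW} developed into a general method for strong converses. Hamad, Wigger and Sarkiss~\cite{HWS} pointed out, for distributed hypothesis testing, that the method also captures the dependence on $\eps$ under expectation constraints. The identity \eqref{eqn:count} below is the standard one behind the meta-converse~\cite{PPV10}. Our contribution to the converse is the observation that these ideas combine to remove all tail estimates from the Gaussian problem.

The ingredients of the single-user code are known. Its linear phase is due to Schalkwijk and Kailath~\cite{SK66}. Its correction phase is due to Gallager and Nakibo\u{g}lu~\cite{GalN}, who built on Zigangirov~\cite{Zig}; Lemma~\ref{lem:correct} is a version of their high signal-to-noise ratio lemma with cruder constants. On--off power control appears in~\cite[Sec.~4.3.3]{Pol10} and~\cite{yang15}.

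Ozarow's scheme~\cite{Ozarow} attains the sum capacity of the MAC with scalar message points, and it reaches the rest of the region by rate splitting with a code that ignores the feedback. We write our scheme in the state-space form used by Elia~\cite{Elia} and by Ardestanizadeh and Franceschetti~\cite{AF}. We have not seen the particular recursion of Lemma~\ref{lem:linear} elsewhere.

\subsection{Paper Organization}
Section~\ref{sec:awgn} treats the AWGN channel and Section~\ref{sec:mac} treats the AWGN-MAC. Each gives the model, the theorem, the direct part and the converse, in that order. Section~\ref{sec:concl} records what remains open.

\section{AWGN Channel with Feedback}\label{sec:awgn}
\subsection{Notation, Channel Model, and Definitions}
\subsubsection{Notation}
Logarithms are natural and $\|\cdot\|$ is the Euclidean norm. The standard Gaussian density and distribution function are $\varphi$ and $\Phi$. Let $t_0:=1$ and $t_k:=\exp(t_{k-1})$. The \emph{iterated logarithm} is
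\begin{equation}
\ln^*x:=\min\{k\ge0: t_k\ge x\}.
\end{equation}
We have $\ln^*x=1+\ln^*(\ln x)$ for $x>1$. Also $\ln^*x\le x$ for $x\ge 0$, because $t_k\ge k+1$. Hence, for each fixed $L$ and large $n$,
\begin{equation}
\ln^*n\le L+1+\ln_{(L+1)}(n)=o\big(\ln_{(L)}(n)\big).\label{eqn:logstar}
\end{equation}
We write $\rnd{x}:=\lfloor x+\frac12\rfloor$ for the integer nearest to $x$. Rounding commutes with integer shifts, and
\begin{equation}
|\rnd{x}|\le2|x|\,\bone\{|x|\ge\tfrac12\}.\label{eqn:round}
\end{equation}

\subsubsection{Channel Model}
At time $k$ the receiver observes $Y_k=X_k+Z_k$. The noise variables $Z_k$ are standard Gaussian, independent of each other and of the message. The transmitter learns $Y_k$ before it chooses $X_{k+1}$.

\subsubsection{Basic Definitions}
We use the same codes as~\cite{TFT}.
\begin{definition}
Let $W$ be uniform on $\{1,\ldots,M\}$. An \emph{$(n,M,P,\eps)$-feedback code} is given by encoders $X_k=f_k(W,Y^{k-1})$, $1\le k\le n$, and a decoder $\hat W=\phi(Y^n)\in\{1,\ldots,M\}$ such that
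\begin{equation}
\bbE\big[\|X^n\|^2\big]\le nP\quad\text{and}\quad\Pr(\hat W\ne W)\le\eps.
\end{equation}
The largest $M$ for which such a code exists is $M^*_{\mathrm{fb}}(n,P,\eps)$.
\end{definition}

\subsection{Main Result}
\begin{theorem}\label{thm:main}
Let $P>0$, $0<\eps<1$ and $Q=P/(1-\eps)$. Then
\begin{align}
\ln M^*_{\mathrm{fb}}(n,P,\eps)&\ge n\rvC(Q)-O(\ln^*n),\label{eqn:lower}\\
\ln M^*_{\mathrm{fb}}(n,P,\eps)&\le n\rvC(Q)+\sqrt{\frac{\eps\,n\rvV(Q)}{1-\eps}}+\ln\frac1{1-\eps}.\label{eqn:upper}
\end{align}
In particular, \eqref{eqn:old_lower} holds for every $L$, \eqref{eqn:old_upper} holds, and the $\eps$-capacity is $\rvC(P/(1-\eps))$.
\end{theorem}
Sections~\ref{sec:ach} and~\ref{sec:conv} prove \eqref{eqn:lower} and \eqref{eqn:upper}. The last sentence of the theorem then follows from \eqref{eqn:logstar} and the fact that the remainder in \eqref{eqn:upper} is $O(\sqrt n)$. Our code meets the error and power constraints for each message separately, so the theorem also holds for the maximal error probability.

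\subsection{Proof of Achievability}\label{sec:ach}
The following lemma turns an estimate of an integer with bounded mean squared error into a reliable decision.

\begin{lemma}\label{lem:correct}
Suppose that the transmitter knows an integer $w$, and that both terminals know a function $T$ of the past outputs with $\bbE[(T-w)^2]\le K$, where $K\ge1$. For every $\ell\ge1$, the receiver can find $w$ with error probability at most $1/t_\ell$ after $\ell$ further channel uses, whose total expected energy is at most $64K\ell$.
\end{lemma}
\begin{IEEEproof}
Let $T_0:=\rnd{T}$. Then $T_0-w=\rnd{T-w}$, so $\bbE[(T_0-w)^2]\le4K$ by \eqref{eqn:round}. Number the new channel uses $k=1,\ldots,\ell$ and put $d_k:=4\sqrt{t_{k-1}}$. The transmitter sends $X_k:=d_k(w-T_{k-1})$, and both terminals compute
\begin{equation}
T_k:=T_{k-1}+\rnd{Y_k/d_k}=w+\rnd{Z_k/d_k}.
\end{equation}
By \eqref{eqn:round} and the Gaussian integral $\bbE[Z_k^2e^{Z_k^2/4}]=2\sqrt2$,
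\begin{equation}
\bbE[(T_k-w)^2]\le\frac{\bbE\big[Z_k^2\,\bone\{Z_k^2/4\ge t_{k-1}\}\big]}{4t_{k-1}}
\le\frac{2\sqrt2\,e^{-t_{k-1}}}{4t_{k-1}}\le\frac1{t_k}.
\end{equation}
Thus $\bbE[X_1^2]\le64K$ and $\bbE[X_k^2]\le16$ for $k\ge2$. Since $T_\ell-w$ is an integer, $\Pr(T_\ell\ne w)\le\bbE[(T_\ell-w)^2]\le1/t_\ell$.
\end{IEEEproof}

\begin{proposition}\label{prop:ach}
The lower bound \eqref{eqn:lower} holds.
\end{proposition}
\begin{IEEEproof}
Put
\begin{equation}
b:=\sqrt{1+Q},\qquad \ell:=\ln^*n,\qquad m:=n-1-\lceil64/Q\rceil\ell,\qquad M:=\lfloor b^m\rfloor,\qquad \alpha:=\frac{1-\eps}{1-1/n}.\label{eqn:params}
\end{equation}
Take $n$ so large that $m\ge1$ and $\alpha<1$. Number the channel uses $0,\ldots,n-1$ and fix a message $w\in\{1,\ldots,M\}$.

\subsubsection{Coding Scheme}
\begin{itemize}
\item \emph{Power control.} Send $X_0=0$. If $\Phi(Y_0)>\alpha$, remain silent for the whole block. Otherwise, which happens with probability $\alpha$, call the block \emph{active} and continue.
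\item \emph{Linear phase.} For $k=1,\ldots,m$, send $X_k=U_k$, where
\begin{equation}
U_1:=\sqrt Q\,b^{-m}w,\qquad U_{k+1}:=bU_k-\frac QbY_k=\frac{U_k-QZ_k}{b}.\label{eqn:SK}
\end{equation}
\item \emph{Correction phase.} Run $\ell$ steps of Lemma~\ref{lem:correct} with $T:=\sqrt Q\sum_{k=1}^mb^{m-k-1}Y_k$, and then remain silent. The decoder outputs $T_\ell$ if this is a message, and $1$ otherwise.
\end{itemize}

\subsubsection{Analysis}
Condition on the block being active, which does not affect the law of $Z_1,Z_2,\ldots$. We have $U_1^2\le Q$, and the last expression in \eqref{eqn:SK} gives
\begin{equation}
\bbE[U_{k+1}^2]=\frac{\bbE[U_k^2]+Q^2}{1+Q}.
\end{equation}
Hence $\bbE[U_k^2]\le Q$ for all $k\le m+1$. Iterating the definition of $U_{k+1}$ gives $U_{m+1}=\sqrt Q\,(w-T)$, so Lemma~\ref{lem:correct} applies with $K=1$. An active block therefore has error probability at most $1/t_\ell\le1/n$ and expected energy at most $mQ+64\ell\le(n-1)Q$.

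Without the conditioning, decoding is correct with probability at least $\alpha(1-1/n)=1-\eps$, and the expected energy is at most $\alpha(n-1)Q=nP$. Finally, $\ln M\ge m\rvC(Q)-\ln2=n\rvC(Q)-O(\ln^*n)$.
\end{IEEEproof}

\subsection{Proof of Converse}\label{sec:conv}
We allow the terminals to share a random variable $S$, because this is needed for the MAC. For Theorem~\ref{thm:main}, take $S$ to be constant.

\begin{proposition}\label{prop:conv}
Let $P\ge0$, $0\le\eps<1$ and $Q=P/(1-\eps)$. Every $(n,M,P,\eps)$-feedback code satisfies
\begin{equation}
\ln M\le n\rvC(Q)+\sqrt{\frac{\eps\,n\rvV(Q)}{1-\eps}}+\ln\frac1{1-\eps}.\label{eqn:conv}
\end{equation}
The same holds if the encoders and the decoder also depend on a finite-valued random variable $S$ independent of $(W,Z^n)$, with the energy and the error probability averaged over $S$.
\end{proposition}
\begin{IEEEproof}
Let $\calA:=\{\hat W=W\}$ and $p:=\Pr(\calA)\ge1-\eps$. Given $(S,W)=(s,w)$, the output $Y^n$ has the density $g_{s,w}(y^n):=\prod_{k=1}^n\varphi\big(y_k-f_k(s,w,y^{k-1})\big)$. Let $\psi$ be the density of $\mathcal N(0,(1+Q)I_n)$, and define the information density
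\begin{equation}
J:=\ln\frac{g_{S,W}(Y^n)}{\psi(Y^n)}=n\rvC(Q)+\frac{\|Y^n\|^2}{2(1+Q)}-\frac{\|Z^n\|^2}2.
\end{equation}
For each $s$, the decoding regions $\calD_{s,1},\ldots,\calD_{s,M}$ partition $\bbR^n$. Therefore
\begin{equation}
\bbE\big[e^{-J}\bone_{\calA}\,\big|\,S=s\big]=\frac1M\sum_{w=1}^M\int_{\calD_{s,w}}\psi(y^n)\,\mathrm dy^n=\frac1M.\label{eqn:count}
\end{equation}
Thus $\bbE[e^{-J}\mid\calA]=1/(pM)$, and Jensen's inequality gives
\begin{equation}
\ln M\le\bbE[J\mid\calA]+\ln\frac1{1-\eps}.\label{eqn:jensen}
\end{equation}

Substituting $Y^n=X^n+Z^n$, we have
\begin{equation}
J=n\rvC(Q)+\frac{\|X^n\|^2-nQ}{2(1+Q)}+\Xi,\qquad\text{where}\quad
\Xi:=\sum_{k=1}^n\frac{2X_kZ_k+Q(1-Z_k^2)}{2(1+Q)}.\label{eqn:split}
\end{equation}
Since energy is non-negative,
\begin{equation}
\bbE\big[\|X^n\|^2\,\big|\,\calA\big]\le\frac{nP}p\le nQ.\label{eqn:energy}
\end{equation}
The input $X_k$ is a function of $(S,W,Z^{k-1})$, and $Z_k$ is independent of this triple. Hence the summands of $\Xi$ are martingale differences. In particular they are orthogonal with zero mean, and
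\begin{equation}
\bbE[\Xi^2]=\sum_{k=1}^n\frac{4\bbE[X_k^2]+2Q^2}{4(1+Q)^2}\le\frac{n(4Q+2Q^2)}{4(1+Q)^2}=n\rvV(Q).
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}
\bbE[\Xi\mid\calA]=\frac{\bbE[\Xi\,(\bone_{\calA}-p)]}p\le\frac{\sqrt{n\rvV(Q)\,p(1-p)}}p\le\sqrt{\frac{\eps\,n\rvV(Q)}{1-\eps}}.\label{eqn:CS}
\end{equation}
Inserting \eqref{eqn:split}, \eqref{eqn:energy} and \eqref{eqn:CS} into \eqref{eqn:jensen} proves \eqref{eqn:conv}, and with it Theorem~\ref{thm:main}.
\end{IEEEproof}

\section{AWGN Multiple Access Channel with Feedback}\label{sec:mac}
\subsection{Channel Model and Definitions}
The output is now $Y_k=X_{1k}+X_{2k}+Z_k$, with the same noise as before, and it is fed back to both transmitters. Fix powers $P_1,P_2>0$.

\begin{definition}
Let $W_1$ and $W_2$ be independent and uniform on sets of sizes $M_1$ and $M_2$. An \emph{$(n,M_1,M_2,\eps)$-code} is given by encoders $X_{jk}=f_{jk}(W_j,Y^{k-1})$ with $\sum_{k=1}^n\bbE[X_{jk}^2]\le nP_j$ for $j=1,2$, and a decoder that recovers $(W_1,W_2)$ from $Y^n$ with error probability at most $\eps$.
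\end{definition}

\begin{definition}
The \emph{$\eps$-capacity region} $\calC^*_{\mathrm{fb}}(P_1,P_2,\eps)$ is the closure of the set of $(R_1,R_2)\in\bbR_+^2$ for which there are $(n,M_{1n},M_{2n},\eps_n)$-codes with $\liminf_n\frac1n\ln M_{jn}\ge R_j$ for $j=1,2$ and $\limsup_n\eps_n\le\eps$.
\end{definition}

For $0\le\eps<1$ and $\rho\in[0,1]$, put $Q_j:=P_j/(1-\eps)$ and
\begin{equation}
r_j(\rho):=\rvC\big(Q_j(1-\rho^2)\big),\qquad r_{12}(\rho):=\rvC\big(Q_1+Q_2+2\rho\sqrt{Q_1Q_2}\big).
\end{equation}
The functions $r_1$ and $r_2$ decrease strictly to $0$ on $[0,1]$, while $r_{12}$ is positive and strictly increasing. Let
\begin{equation}
\calC(\rho):=\big\{(R_1,R_2)\in\bbR_+^2: R_1\le r_1(\rho),\ R_2\le r_2(\rho),\ R_1+R_2\le r_{12}(\rho)\big\}.
\end{equation}

\subsection{Main Results}
\begin{theorem}\label{thm:mac}
Let $0<\eps<1$. For every $\rho\in[0,1]$ and $(R_1,R_2)\in\calC(\rho)$, there are $(n,M_{1n},M_{2n},\eps)$-codes with
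\begin{equation}
\ln M_{jn}\ge nR_j-O(\ln^*n),\qquad j=1,2.\label{eqn:mac_ach}
\end{equation}
Conversely, for every $(n,M_1,M_2,\eps)$-code there is a $\rho\in[0,1]$ such that
\begin{equation}
\ln M_1\le nr_1(\rho)+\Delta_n,\qquad \ln M_2\le nr_2(\rho)+\Delta_n,\qquad \ln(M_1M_2)\le nr_{12}(\rho)+\Delta_n,\label{eqn:mac_conv}
\end{equation}
where $\Delta_n:=\sqrt{\frac{\eps n}{2(1-\eps)}}+\ln\frac1{1-\eps}$. Moreover, for all $\eps\in[0,1)$,
\begin{equation}
\calC^*_{\mathrm{fb}}(P_1,P_2,\eps)=\bigcup_{0\le\rho\le1}\calC(\rho).\label{eqn:region}
\end{equation}
\end{theorem}
\begin{IEEEproof}
Propositions~\ref{prop:mac_ach} and~\ref{prop:mac_conv} below give \eqref{eqn:mac_ach}, \eqref{eqn:mac_conv} and the inclusion $\supset$ in \eqref{eqn:region}. For the other inclusion, take codes with $\limsup_n\eps_n\le\eps$ and apply Proposition~\ref{prop:mac_conv} with $\max\{\eps,\eps_n\}$ in place of $\eps$. Divide by $n$ and pass to a subsequence along which $\rho$ converges. This puts every achievable pair in the union, which is closed because $[0,1]$ is compact.
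\end{IEEEproof}

\begin{remark}
The direct part of~\cite[Theorem~4]{TFT} is displayed as three lower bounds, with leading terms $nr_1(\rho)$, $nr_2(\rho)$ and $nr_{12}(\rho)$ and remainders $O(\ln\ln n)$. By \eqref{eqn:mac_conv} and strict monotonicity, one sequence of codes can meet all three only if $r_1(\rho)+r_2(\rho)=r_{12}(\rho)$. In that case \eqref{eqn:mac_ach} gives all three. For other $\rho$, the display must be read as saying that each point of $\calC(\rho)$ is attained with the stated remainder, and \eqref{eqn:mac_ach} gives this too. In the converse, $\rho$ depends on the code and hence on $n$, as it does in the proof in~\cite{TFT}.
\end{remark}

\subsection{Proof of Achievability}
Only the linear phase has to be redesigned. Its replacement is the following lemma.

\begin{lemma}\label{lem:linear}
Suppose that $\rho\in[0,1]$ satisfies
\begin{equation}
r_{12}(\rho)\le r_1(\rho)+r_2(\rho),\label{eqn:corner}
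\end{equation}
and let $a:=e^{r_{12}(\rho)-r_2(\rho)}$ and $b:=e^{r_2(\rho)}$. There is a constant $K\ge1$ with the following property. For every $m\ge1$, there are finite message sets $\calW_1\subset\bbZ$ and $\calW_2\subset\bbZ^2$, with $|\calW_1|=\lfloor a^m\rfloor$ and $|\calW_2|\ge b^m$, and a feedback scheme of length $m$ such that, for every message pair,
\begin{itemize}
\item $\bbE[X_{jk}^2]\le Q_j$ for $j=1,2$ and $1\le k\le m$, and
\item the receiver estimates each of the three integer coordinates of the pair with mean squared error at most $K$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
\subsubsection{Parameters}
Condition \eqref{eqn:corner} forces $\rho<1$. Put $q:=Q_2(1-\rho^2)>0$ and $c:=\rho\sqrt{Q_2/Q_1}$. Then
\begin{equation}
b^2=1+q,\qquad a^2-1=\frac{(1+c)^2Q_1}{b^2}>0,\qquad c^2Q_1+q=Q_2.\label{eqn:ab}
\end{equation}
From \eqref{eqn:ab} and the identity $(c-q)^2=b^2(q+c^2)-q(1+c)^2$, we get
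\begin{equation}
\frac{(c-q)^2}{b^2}-a^2c^2=q-(a^2-1)\Big(\frac q{Q_1}+c^2\Big)=\frac{Q_2}{Q_1}\big(1+Q_1(1-\rho^2)-a^2\big).
\end{equation}
This quantity is non-negative by \eqref{eqn:corner}, so it equals $(a^2-1)h^2$ for some real $h$. The vectors $\bgam:=(c,h)^\tr$ and $\bgam':=((c-q)/b,\,h)^\tr$ then satisfy $\|\bgam'\|=a\|\bgam\|$. Choose a rotation $\Omega$ of the plane with
\begin{equation}
\Omega\bgam'=a\bgam.\label{eqn:rotation}
\end{equation}
Finally, let $D:=\mathrm{diag}(b,1)$, $B:=\Omega D$, $\be:=(1,0)^\tr$ and $\kappa:=(1+c)Q_1/(ab^2)$.

\subsubsection{Encoding}
The message sets are
\begin{equation}
\calW_1:=\{1,\ldots,\lfloor a^m\rfloor\},\qquad \calW_2:=\{x\in\bbZ^2:\|B^{-m}x\|\le2\}.
\end{equation}
The matrix $B^{-1}$ does not increase norms. Hence the unit squares centered at the points of $\calW_2$ cover the ellipse $\{y:\|B^{-m}y\|\le1\}$, whose area is $\pi b^m$. This gives $|\calW_2|\ge b^m$.

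Transmitter 1 keeps a state $U_k\in\bbR$ and sends $X_{1k}=U_k$. Transmitter 2 keeps a state $\bV_k\in\bbR^2$ and sends $X_{2k}=\be^\tr\bV_k$. For messages $(w_1,w_2)$ and a constant $\delta>0$ chosen below, the states are
\begin{align}
U_1&:=\delta a^{-m}w_1,& U_{k+1}&:=aU_k-\kappa Y_k,\label{eqn:U}\\
\bV_1&:=\delta B^{-m}w_2,& \bV_{k+1}&:=\Omega\Big(D\bV_k-\frac qbY_k\be\Big)-\kappa Y_k\bgam.\label{eqn:V}
\end{align}
Each state depends only on its owner's message and the past outputs.

\subsubsection{Power Consumption Analysis}
Let $\bG_k=(G_{1k},G_{2k})^\tr:=\bV_k-U_k\bgam$. Then $X_{2k}=cU_k+G_{1k}$ and $Y_k=(1+c)U_k+G_{1k}+Z_k$, so
\begin{equation}
D\bV_k-\frac qbY_k\be=U_k\bgam'+\begin{pmatrix}(G_{1k}-qZ_k)/b\\G_{2k}\end{pmatrix}.
\end{equation}
By \eqref{eqn:rotation} and $\kappa(1+c)=a-1/a$, the recursions \eqref{eqn:U} and \eqref{eqn:V} become
\begin{equation}
U_{k+1}=\frac{U_k}a-\kappa(G_{1k}+Z_k),\qquad
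\bG_{k+1}=\Omega\begin{pmatrix}(G_{1k}-qZ_k)/b\\G_{2k}\end{pmatrix}.\label{eqn:closed}
\end{equation}
Write this as $\bS_{k+1}=F\bS_k+\bg Z_k$, where $\bS_k:=(U_k,G_{1k},G_{2k})^\tr$.

Suppose for a moment that $\bbE[\bS_k\bS_k^\tr]$ equals $\Sigma:=\mathrm{diag}(Q_1,q,q)$. Then the four variables
\begin{equation}
U_k,\qquad G_{1k}+Z_k,\qquad (G_{1k}-qZ_k)/b,\qquad G_{2k}
\end{equation}
are orthogonal, with second moments $Q_1$, $b^2$, $q$ and $q$. Since $Q_1/a^2+\kappa^2b^2=Q_1$, \eqref{eqn:closed} gives $\bbE[\bS_{k+1}\bS_{k+1}^\tr]=\Sigma$. In other words, $F\Sigma F^\tr+\bg\bg^\tr=\Sigma$.

For the actual initial state we have $|U_1|\le\delta$ and $\|\bV_1\|\le2\delta$. As $\Sigma$ is positive definite, we can fix $\delta$, independently of $m$ and the messages, so that $\bS_1\bS_1^\tr\preceq\Sigma$ in the positive semidefinite order. By induction,
\begin{equation}
\bbE[\bS_{k+1}\bS_{k+1}^\tr]=F\,\bbE[\bS_k\bS_k^\tr]F^\tr+\bg\bg^\tr\preceq\Sigma.\label{eqn:dominated}
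\end{equation}
Hence $\bbE[X_{1k}^2]\le Q_1$ and $\bbE[X_{2k}^2]\le c^2Q_1+q=Q_2$.

\subsubsection{Decoding}
Iterating \eqref{eqn:U} and \eqref{eqn:V} gives $U_{m+1}=\delta(w_1-\tilde w_1)$ and $\bV_{m+1}=\delta(w_2-\tilde w_2)$, where $\tilde w_1$ and $\tilde w_2$ are linear functions of $Y^m$ alone. These are the receiver's estimates. By \eqref{eqn:dominated}, their mean squared errors are at most $Q_1/\delta^2$ and $(\|\bgam\|^2Q_1+2q)/\delta^2$, and neither bound depends on $m$.
\end{IEEEproof}

\begin{proposition}\label{prop:mac_ach}
Let $(R_1,R_2)\in\calC(\rho)$ for some $\rho\in[0,1]$. If $0<\eps<1$, there are $(n,M_{1n},M_{2n},\eps)$-codes satisfying \eqref{eqn:mac_ach}. If $\eps=0$, there are $(n,M_{1n},M_{2n},1/n)$-codes satisfying \eqref{eqn:mac_ach}.
\end{proposition}
\begin{IEEEproof}
We first reduce to the rates of Lemma~\ref{lem:linear}. Increase $\rho$ until one of the two individual constraints is tight; the sum constraint remains valid. By symmetry, assume that $R_2=r_2(\rho)$. If \eqref{eqn:corner} holds, then $R_1\le\ln a$ and $R_2\le\ln b$. If it fails, decrease $\rho$ until it holds with equality, which is possible because it holds at $\rho=0$. Then $R_1\le r_1(\rho)=\ln a$ and $R_2\le r_2(\rho)=\ln b$.

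Take $K$ from Lemma~\ref{lem:linear}, let $n$ be large, and put
\begin{equation}
\ell:=\ln^*(3n),\qquad m:=n-1-\Big\lceil3+\frac{128K}{\min\{Q_1,Q_2\}}\Big\rceil\ell.
\end{equation}
Both transmitters are silent at time $0$, and they use $Y_0$ to make the block active with the probability $\alpha$ in \eqref{eqn:params}. In an active block they run Lemma~\ref{lem:linear} for $m$ steps. Each of the three integer coordinates is then corrected by $\ell$ steps of Lemma~\ref{lem:correct}, with the other transmitter silent.

An active block has error probability at most $3/t_\ell\le1/n$, and transmitter $j$ spends expected energy at most $mQ_j+128K\ell\le(n-1)Q_j$ in it. As in Proposition~\ref{prop:ach}, the overall error probability is at most $\eps$ and the expected energies are at most $nP_j$. The message sets satisfy $\ln M_{jn}\ge mR_j-\ln2=nR_j-O(\ln^*n)$. When $\eps=0$, make every block active.
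\end{IEEEproof}

\subsection{Proof of Converse}
\begin{proposition}\label{prop:mac_conv}
Let $0\le\eps<1$. Every $(n,M_1,M_2,\eps)$-code satisfies \eqref{eqn:mac_conv} for some $\rho\in[0,1]$.
\end{proposition}
\begin{IEEEproof}
Define
\begin{equation}
\rho_0:=\frac1{n\sqrt{P_1P_2}}\sum_{k=1}^n\bbE[X_{1k}X_{2k}],\qquad \rho:=|\rho_0|.\label{eqn:rho}
\end{equation}
The Cauchy--Schwarz inequality gives $\rho\le1$. We apply Proposition~\ref{prop:conv} three times. Its remainder is always at most $\Delta_n$, because $\rvV\le\frac12$.

The sums $X_{1k}+X_{2k}$ form a single-user feedback code for the message $(W_1,W_2)$, with expected power at most $P_1+P_2+2\rho\sqrt{P_1P_2}$. This gives the third bound in \eqref{eqn:mac_conv}.

For the first bound, let $\lambda:=\rho_0\sqrt{P_1/P_2}$ and
\begin{equation}
X_k':=X_{1k}-\lambda X_{2k},\qquad Y_k':=Y_k-(1+\lambda)X_{2k}=X_k'+Z_k.
\end{equation}
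Since $Y_k=Y_k'+(1+\lambda)f_{2k}(W_2,Y^{k-1})$, induction shows that $Y^k$ is a function of $(W_2,Y_1',\ldots,Y_k')$. Hence $X_k'$ is a function of $(W_2,W_1,Y_1',\ldots,Y_{k-1}')$, and the decision on $W_1$ is a function of $(W_2,Y_1',\ldots,Y_n')$. This is a single-user feedback code for $W_1$ with shared variable $S=W_2$ and error probability at most $\eps$. Its expected power is at most
\begin{equation}
P_1-2\lambda\rho_0\sqrt{P_1P_2}+\lambda^2P_2=P_1(1-\rho^2),
\end{equation}
which gives the first bound. Exchanging the users gives the second.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}
Both theorems of Truong, Fong and Tan follow from second-moment calculations, provided that the converse is carried out conditionally on correct decoding. For the AWGN channel, the second-order term lies between $-O(\ln^*n)$ and $O(\sqrt n)$, and the same remainders hold for the AWGN-MAC. These bounds do not match, and we leave the exact order open. The term of order $\sqrt n$ enters only through \eqref{eqn:CS}, which uses nothing about the event of correct decoding except its probability.

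\end{document}
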